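\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{Short proofs on induced subgraphs of given sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sigma(m,f)$ be the upper limiting proportion of the integers $e\le\binom n2$ for which every graph with $n$ vertices and $e$ edges has an induced subgraph with $m$ vertices and $f$ edges. He, Ma and Zhao proved that $\sigma(m,f)\le\frac12$ apart from five pairs, with equality infinitely often. We give a short proof of this theorem from textbook facts. One polynomial identity replaces most of the case analysis, and the Diophantine result of Bennett that was previously quoted is deduced from Fermat's descent for right triangles. We also reprove their second theorem, on a conjecture of Erd\H{o}s, F\"uredi, Rothschild and S\'os, using Cauchy's lemma on four squares in place of the circle method.
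\end{abstract}

\section{Introduction}
Tur\'an's theorem determines which numbers of edges force a clique on $m$ vertices. Erd\H{o}s, F\"uredi, Rothschild and S\'os \cite{EFRS} asked the same question for induced subgraphs of any prescribed order and size. Throughout, $m\ge2$ and $0\le f\le\binom m2$ are integers, and an {\it $(m,f)$-graph} is a graph with $m$ vertices and $f$ edges. Let $S_n(m,f)$ be the set of $e\in\{0,\dots,\binom n2\}$ such that every $(n,e)$-graph has an induced $(m,f)$-subgraph, and put
\[
\sigma(m,f)=\limsup_{n\to\infty}\frac{|S_n(m,f)|}{\binom n2}.
\]
Five pairs play a special role, namely those in
\[
\cA=\{(2,0),(2,1),(4,3),(5,4),(5,6)\}.
\]

\begin{thm}[\cite{EFRS}]\label{thm:EFRS}
We have $\sigma(m,f)=1$ on $\cA$, and $\sigma(m,f)\le\frac23$ for all other pairs.
\end{thm}

The same paper asks whether only finitely many pairs satisfy $\sigma(m,f)>\frac12$. It also gives a lower bound for pairs of a special shape, and predicts that this bound is exact.

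\begin{thm}[\cite{EFRS}]\label{thm:lower}
Suppose that $f=\binom a2=\binom m2-\binom b2=c(m-c)$ for positive integers $a,b,c$, and that some disjoint union of $r+1$ cliques is an $(m,f)$-graph, where $r\ge1$. Then $\sigma(m,f)\ge\frac1r$.
\end{thm}

\begin{conjecture}[\cite{EFRS}]\label{conj}
If $r\ge2$ and $r+1$ is the least possible number of cliques in Theorem~\ref{thm:lower}, then $\sigma(m,f)=\frac1r$.
\end{conjecture}

The conjecture was verified in \cite{EFRS} for $r\ge9$. He, Ma and Zhao \cite{HMZ} answered the question and settled five more cases of the conjecture. For later work on pairs that are never forced and on hypergraphs, see \cite{AW,ABCW}. The purpose of this paper is to give simpler proofs of the two theorems of \cite{HMZ}. The main one is the following.

\begin{thm}[\cite{HMZ}]\label{thm:main}
If $(m,f)\notin\cA$, then $\sigma(m,f)\le\frac12$. Equality holds for infinitely many pairs.
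\end{thm}

The proof in \cite{HMZ} quotes four bounds from \cite{EFRS}, checks the pairs with $m\le7$, and makes several rounds of estimates according to the parity of $m$. It ends at the equation $2\binom x2=\binom{y^2}2$, whose solution is quoted from Bennett. We head for the same equation, but reach it through the single identity \eqref{eq:identity}, and we solve it in a few lines. The classes of graphs that we use are variants of constructions in \cite{EFRS}. Since they need to realize only half of the edge counts, the graphs of large girth used there can be replaced by forests. The pairs attaining equality come from the family found in \cite{HMZ}.

\begin{thm}[\cite{HMZ}]\label{thm:second}
Conjecture~\ref{conj} is true for $r=2$ and for all $r\ge5$.
\end{thm}

For $r\ge5$ this depends on which edge counts are realized by unions of $r$ cliques. In \cite{HMZ} a long interval of such counts is found for $r\ge7$, while for $r=5,6$ the circle method gives almost all of them. We obtain a long interval for every $r\ge5$ directly from Cauchy's lemma. The same device of four parts with odd sum was recently used by Qi \cite[Lemmas 4.2 and 4.4]{Qi} to adjust edge counts in a saturation problem.

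Section~2 contains the tools, including a proof of Theorem~\ref{thm:lower}. Theorems~\ref{thm:main} and~\ref{thm:second} are proved in Sections~3 and~4, and Section~5 has two remarks. No result of \cite{EFRS} or \cite{HMZ} is assumed.

\section{Preliminaries}
We use the following classical facts without proof.
\begin{itemize}
\item (Ramsey \cite{R}) For each $t$, every sufficiently large graph has a clique or an independent set of size $t$.
\item (Erd\H{o}s--Stone \cite{ES}) For integers $p,R\ge1$ and $\epsilon>0$, every graph with $n\ge n_0(p,R,\epsilon)$ vertices and at least $(1-\frac1p+\epsilon)\binom n2$ edges contains the complete $(p+1)$-partite graph with parts of size $R$.
\item (Euclid) A right triangle with coprime integer sides has legs $u^2-v^2$ and $2uv$ and hypotenuse $u^2+v^2$, for some coprime $u>v>0$ of opposite parity.
\item (Gauss; needed only in Section~4) Every positive integer congruent to $3$ modulo $8$ is a sum of three squares.
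\end{itemize}

The first two facts give Theorem~\ref{thm:lower}. We include the standard argument for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Erd\H{o}s--Stone with $p=1$, choose $t\ge m$ such that every graph with $2t$ vertices and at least $t^2/2$ edges contains $K_{m,m}$. Choose $R$ such that every $R$-vertex graph has a clique or an independent set of size $t+1$. Fix $\epsilon>0$, and let $G$ have $n$ vertices and between $\epsilon\binom n2$ and $(\frac1r-\epsilon)\binom n2$ edges, where $n$ is large. It suffices to find an induced $(m,f)$-subgraph of $G$.

If $G$ has no clique of size $t+1$, take a copy of $K_{R,R}$ in $G$. Each side contains an independent $m$-set, so $G$ has an induced $K_{c,m-c}$.

If $G$ has no independent set of size $t+1$, apply Erd\H{o}s--Stone to its complement. This gives $r+1$ disjoint $R$-sets with no edges of $G$ between them. Each contains an $m$-clique, so $G$ induces the required union of $r+1$ cliques.

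Otherwise $G$ has a clique and an independent set that are disjoint and of size $t$. By the choice of $t$, they have $m$-subsets $X$ and $Y$, respectively, with either all or no edges between them. In the first case take $m-b$ vertices of $X$ and $b$ of $Y$. In the second, take $a$ vertices of $X$ and $m-a$ of $Y$.
\end{proof}

Next we solve Bennett's equation. The first two lemmas are classical.

\begin{lem}[Fermat]\label{lem:fermat}
The area of a right triangle with integer sides is never the square of a rational number.
\end{lem}
\begin{proof}
Take a counterexample with least hypotenuse. Its sides are coprime, so by Euclid's formula its area is $uv(u+v)(u-v)$. The four factors are pairwise coprime, so they are squares $x^2,y^2,\alpha^2,\beta^2$, respectively, with $\alpha>\beta>0$ odd. The right triangle with legs $(\alpha\pm\beta)/2$ has area $(y/2)^2$ and hypotenuse $x<u^2+v^2$, a contradiction.
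\end{proof}

\begin{lem}\label{lem:quartic}
If $s,w$ are positive integers with $s^4-2w^2=\pm1$, then $s=w=1$ and the sign is negative.
\end{lem}
\begin{proof}
Clearly $s$ is odd. With the positive sign, $w^2$ is the product of $s^2-1$ and the odd number $(s^2+1)/2$. These are coprime, so $s^2-1$ is a positive square, which is impossible. With the negative sign, $w^4-s^4=(w^2-1)^2$. If $w>1$, the right triangle with sides $w^4-s^4$, $2w^2s^2$, $w^4+s^4$ has area $\big(ws(w^2-1)\big)^2$, contrary to Lemma~\ref{lem:fermat}.
\end{proof}

\begin{lem}[Bennett, see \cite{EFRS}]\label{lem:bennett}
If $m\ge2$ is a square and $\binom m2=2\binom k2$ for a positive integer $k$, then $m=4$.
\end{lem}
\begin{proof}
The equation says that $m^2+(m-1)^2=(2k-1)^2$. Hence $\{m,m-1\}=\{u^2-v^2,2uv\}$ with $u,v$ as in Euclid's formula.

If $m=u^2-v^2$, then its coprime factors $u\pm v$ are squares. But $1=m-(m-1)=(u-v)^2-2v^2$, contrary to Lemma~\ref{lem:quartic}.

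So $m=2uv$, and $1=m-(m-1)=(u+v)^2-2u^2$. Writing $u+v=2q+1$ gives $u^2=2q(q+1)$, so $u$ is even and $v$ is odd. As $2u$ and $v$ are coprime with square product, $u=2z^2$ for some integer $z$. Then $q(q+1)=2z^4$, so $\{q,q+1\}=\{s^4,2t^4\}$ for positive integers $s,t$. Lemma~\ref{lem:quartic} with $w=t^2$ gives $s=t=1$. Thus $q=1$, $u=2$, $v=1$ and $m=4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Call a class of graphs {\it rich} if it is closed under induced subgraphs and its $n$-vertex members have at least $n^2/4-o(n^2)$ different edge counts. If $\sigma(m,f)>\frac12$, then for some large $n$ one of these counts lies in $S_n(m,f)$. Therefore
\begin{equation}\label{eq:rich}
\mbox{if $\sigma(m,f)>\tfrac12$, then every rich class contains an $(m,f)$-graph.}
\end{equation}

\begin{lem}\label{lem:rich}
The following classes are rich, where cliques may be empty:
\begin{itemize}
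\item[$\cB$:] graphs whose components are complete bipartite graphs or single vertices;
\item[$\cM$:] cliques with a matching deleted, together with isolated vertices;
\item[$\cF$:] disjoint unions of a clique and a forest;
\item[$\cU$:] disjoint unions of cliques.
\end{itemize}
\end{lem}
\begin{proof}
All four are closed under induced subgraphs and under adding isolated vertices.

For $\cB$, let $e\le n^2/4$ and write greedily $e=a^2+b^2+z$, with $b^2\le2a\le n$ and $0\le z\le2b$. The graph $K_{a,a}\cup K_{b,b}\cup K_{1,z}$ has $e$ edges and at most $2\sqrt e+4\sqrt n+1$ vertices. This is at most $n$ for all but $O(n^{3/2})$ of these $e$.

The class $\cM$ realizes the distinct counts $\binom k2-j$ with $2\le k\le n$ and $0\le j<k/2$. The class $\cF$ realizes the distinct counts $\binom k2+j$ with $1\le k<n$ and $0\le j<\min\{k,n-k\}$. Each list has $n^2/4+O(n)$ terms.

For $\cU$, replace the $j$-edge forest by $\lfloor j/3\rfloor$ triangles and at most two disjoint edges. These need at most $j+2$ vertices, so at most one count is lost for each $k$.
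\end{proof}

An integer is {\it triangular} if it equals $\binom k2$ for some $k\ge1$. The key step shows that a non-triangular size with $\sigma>\frac12$ is at most $(m-1)^2/4$.

\begin{lem}\label{lem:key}
Let $m\ge4$ and $\sigma(m,g)>\frac12$, where $g=\binom\ell2+j$ with $0<j<\ell$. Then
\[
\ell\le2j+1,\qquad \ell+j\le m-1,\qquad 4g\le(\ell+j)^2-(j-1)^2 .
\]
\end{lem}
\begin{proof}
By \eqref{eq:rich}, $\cM$ contains an $(m,g)$-graph. Its clique has $x\ge\ell+1$ vertices and has lost at most $x/2$ edges. So $g\ge x(x-2)/2\ge(\ell^2-1)/2$, which is the first inequality.

If $\ell=2$, the second inequality just says $m\ge4$. For $\ell\ge3$, take an $(m,g)$-graph in $\cF$. Its clique has $x\le\ell$ vertices, and its forest has $g-\binom x2>0$ edges and hence more vertices than edges. Thus
\[
m-1\ge x+g-\binom x2=g-\frac{x(x-3)}2\ge g-\frac{\ell(\ell-3)}2=\ell+j .
\]
The third inequality follows from the first and the identity
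\begin{equation}\label{eq:identity}
(\ell+j)^2-(j-1)^2-4g=(\ell-1)(2j+1-\ell).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\sigma(m,f)>\frac12$. We show that $(m,f)\in\cA$. Put $f'=\binom m2-f$. Taking complements gives $\sigma(m,f')=\sigma(m,f)$, and $\cA$ is symmetric under $f\mapsto f'$. So we may assume that $f\ge f'$, and then $4f\ge m(m-1)>(m-1)^2$. Both pairs with $m=2$ lie in $\cA$, and $\cU$ contains no $(3,2)$-graph while $\cB$ contains no $(3,3)$-graph. Hence we may assume that $m\ge4$.

Take an $(m,f)$-graph in $\cB$. If it were disconnected, identifying two vertices from different components would give a bipartite $(m-1,f)$-graph, which is impossible as $4f>(m-1)^2$. So it is complete bipartite, and for some integer $c$,
\begin{equation}\label{eq:window}
f=c(m-c),\qquad 4f\le m^2,\qquad 4f'\ge(m-1)^2-1 .
\end{equation}
Also, since $4f>(m-1)^2$, Lemma~\ref{lem:key} shows that $f$ is triangular, say $f=\binom k2$.

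Suppose first that $f'$ is not triangular, and write $f'=\binom\ell2+j$ with $0<j<\ell$. By \eqref{eq:window} and Lemma~\ref{lem:key},
\[
(m-1)^2-1\le4f'\le(\ell+j)^2-(j-1)^2\le(m-1)^2 .
\]
This forces $\ell+j=m-1$ and $j\le2$, so $m\le3j+2\le8$. It also gives $4f\ge m^2-1$, so $f=\lfloor m^2/4\rfloor$. For $m=4,\dots,8$ this equals $4,6,9,12,16$, and only $6$ is triangular. Thus $(m,f)=(5,6)\in\cA$.

Now suppose that $f'$ is triangular. If $f'<f$, then $f'\le\binom{k-1}2$, so $k-1\le f-f'\le m/2$ by \eqref{eq:window}. This gives $\binom m2=f+f'\le(k-1)^2\le m^2/4$, which is false. Hence $f'=f$, so $\binom m2=2\binom k2$ and $m=m^2-4f=(m-2c)^2$. Lemma~\ref{lem:bennett} gives $(m,f)=(4,3)\in\cA$. This proves the first assertion.

For the second assertion, follow \cite{HMZ} in taking $m=5t+2$ and $f=\binom{3t+1}2$ with $t\ge1$. Direct expansion gives
\[
f=\binom m2-\binom{4t+2}2=2\binom{2t+1}2+\binom t2,\qquad m^2-4f=7(t+1)^2-3 .
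\]
The equation $d^2=7y^2-3$ has the solution $(d,y)=(5,2)$ and is preserved by $(d,y)\mapsto(8d+21y,3d+8y)$. So $m^2-4f=d^2$ with $d$ a positive integer for infinitely many $t$. For these $t$, the number $c=(m-d)/2$ is a positive integer and $f=c(m-c)$. Theorem~\ref{thm:lower}, with cliques of orders $2t+1$, $2t+1$ and $t$, gives $\sigma(m,f)\ge\frac12$. As $m\ge7$, the first assertion gives equality.
\end{proof}

\section{Proof of Theorem~\ref{thm:second}}
As in \cite{EFRS,HMZ}, let $C(n,r)$ be the set of edge counts of $n$-vertex disjoint unions of at most $r$ cliques. Thus $e\in C(n,r)$ if and only if there are $r$ non-negative integers with sum $n$ whose squares sum to $2e+n$.

\begin{thm}\label{thm:interval}
Let $r\ge5$ and $n>r^3$. Then $C(n,r)$ contains every integer $e$ with $\frac{n^2}{2r}\le e\le\binom n2-r^2n^{3/2}$.
\end{thm}

We need a form of the lemma behind Cauchy's polygonal number theorem, and recall its usual proof (see \cite{N}).

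\begin{lem}[Cauchy]\label{lem:cauchy}
Let $A,B$ be odd positive integers with $0<A-B^2/4\le B^2/12$. Then there are four non-negative integers with sum $B$ whose squares sum to $A$.
\end{lem}
\begin{proof}
As $4A-B^2\equiv3\pmod8$, it equals $x^2+y^2+z^2$ for some integers $x,y,z$, necessarily odd. Choose the sign of $z$ so that $4\mid B+x+y+z$. Then
\[
\frac{B+x+y+z}4,\quad\frac{B+x-y-z}4,\quad\frac{B-x+y-z}4,\quad\frac{B-x-y+z}4
\]
are integers with sum $B$, and their squares sum to $(B^2+x^2+y^2+z^2)/4=A$. They are non-negative because $|x|+|y|+|z|\le\sqrt{3(4A-B^2)}\le B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Put $E=2e+n$, so that $n^2/r+n\le E\le n^2-2r^2n^{3/2}$. We shall use $r-5$ cliques of order $t$, four cliques of total order $4t+1$, and one clique of order $N_t=n-1-(r-1)t$. For $0\le t\le T=\lfloor(n-1)/r\rfloor$, let
\[
h(t)=N_t^2+(r-5)t^2+4\big(t+\tfrac14\big)^2 .
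\]
This is the sum of the squares of $r$ non-negative reals with sum $n$. For $t=T$ they all lie in $[T,T+r]$, so $h(T)\le n^2/r+r^3<E$. Since $h(0)>(n-1)^2>E$, some integer $1\le t\le T$ satisfies $h(t)<E\le h(t-1)$. For this $t$,
\[
0<E-h(t)\le N_{t-1}^2-N_t^2<2rn .
\]
Moreover $E>N_t^2\ge(n-rt)^2\ge n^2-2rtn$, so $t>r\sqrt n$.

Let $B=4t+1$ and $A=E-N_t^2-(r-5)t^2$. Modulo $2$ we have $A\equiv n-N_t-(r-5)t=B$, so $A$ is odd. Also
\[
0<A-B^2/4=E-h(t)<2rn<t^2<B^2/12 .
\]
Lemma~\ref{lem:cauchy} now supplies the orders of the four remaining cliques.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
By Theorem~\ref{thm:lower}, only the upper bound is needed. The minimality of $r$ means that $f\notin C(m,r)$.

Let $r=2$. The five pairs in $\cA$ are realized by $2K_1$, $K_2$, $K_3\cup K_1$, $K_3\cup K_2$ and $K_4\cup K_1$. Hence $(m,f)\notin\cA$, and Theorem~\ref{thm:main} applies.

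Let $r\ge5$. An induced subgraph of a union of at most $r$ cliques is again such a union, so $S_n(m,f)$ is disjoint from $C(n,r)$. Theorem~\ref{thm:interval} gives $|S_n(m,f)|\le\frac{n^2}{2r}+O(n^{3/2})$, as required.
\end{proof}

\section{Concluding remarks}
The Diophantine step cannot be removed from Theorem~\ref{thm:main}. Suppose that $m\ge2$ is a square and $\binom m2=2\binom k2$. With $f=\binom k2$ and $c=(m-\sqrt m)/2$, we have
\[
f=\binom m2-\binom k2=c(m-c)=\binom c2+\binom{m-c}2 .
\]
Theorem~\ref{thm:lower} with $r=1$ then gives $\sigma(m,f)=1$. So Theorem~\ref{thm:main} in turn implies Lemma~\ref{lem:bennett}.

Our argument does not reach the cases $r=3,4$ of Conjecture~\ref{conj}, which were also left open in \cite{HMZ}. It needs four cliques for Cauchy's lemma, and a fifth to bring their total order into the range where that lemma applies.

\end{document}
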